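\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\def\BZ{{\mathbf Z}}
\def\ep{{\epsilon}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{question}[subsection]{Question}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title[Zero-sum-free sets in $\BZ_p$]{Zero-sum-free sets in $\BZ_p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and suppose that $n(n+1)/2\ge p$. Then any $n$ distinct
elements of $\BZ_p$ have a non-empty subset with sum zero. This sharp result is
due to Nguyen, Szemer\'edi and Vu and to Deshouillers and Prakash for large $p$,
and to Balandraud in general. We give a proof in a few lines, which uses no
outside theorem. It rests on the identity $1+3+\dots+(2n-1)=n^2$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite subset $A$ of an abelian group, write
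$$S_A=\Big\{\sum_{x\in B}x \;\Big|\; \emptyset\neq B\subset A\Big\}.$$
The set $A$ is called \emph{zero-sum-free} if $0\notin S_A$. This note concerns
a problem that goes back to Erd\H os and Heilbronn \cite{EH}.

\begin{question}
How many elements of $\BZ_p$ does it take to force $0\in S_A$?
\end{question}

Throughout, $p$ is a prime, $\BZ_p$ is the field with $p$ elements, and $n(p)$ is
the largest integer $n$ with $n(n-1)/2<p$. Thus
\begin{equation}\label{eq:np}
\frac{n(p)(n(p)-1)}{2}<p\le \frac{n(p)(n(p)+1)}{2}.
\end{equation}

\subsection{The largest zero-sum-free sets}

Olson \cite{Olson} showed that $2p^{1/2}$ elements suffice, and Szemer\'edi
\cite{Szem} obtained a bound of the same order in every finite abelian group.
Hamidoune and Z\'emor \cite{HZ} lowered the bound in $\BZ_p$ to
$(2p)^{1/2}+5\log p$. For large $p$, the exact answer was found by Nguyen,
Szemer\'edi and Vu \cite{NSV} and, independently, by Deshouillers and Prakash
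\cite{DP}. Here is the form it takes in \cite{NSV}.

\begin{theorem}\label{theorem:NSV}
For some constant $C$, every prime $p\ge C$ has the following properties, where
$n=n(p)$.
\begin{itemize}
\item When $p\neq n(n+1)/2-1$, no $n$-element subset of $\BZ_p$ is zero-sum-free.
\item When $p=n(n+1)/2-1$, no $(n+1)$-element subset of $\BZ_p$ is zero-sum-free,
and the zero-sum-free subsets with $n$ elements are the dilates of
$\{-2,1,3,4,\dots,n\}$.
\end{itemize}
\end{theorem}

The proof in \cite{NSV} starts from a structure theorem of Szemer\'edi and Vu and
ends with a case analysis. (That paper also has two results on the structure of
nearly extremal sets, which are not our subject.) Balandraud \cite{B1} then
removed the assumption that $p$ is large, confirming a conjecture of Selfridge.

\begin{theorem}\label{theorem:main1}
For every odd prime $p$, the largest zero-sum-free subsets of $\BZ_p$ have exactly
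$n(p)-1$ elements.
\end{theorem}

Recently Han, Liu and Zhong \cite{HLZ} solved the problem for all cyclic groups of
sufficiently large order, by a long structural argument.

Our purpose is to give a very short proof of Theorem \ref{theorem:main1}. It
yields Theorem \ref{theorem:NSV} with $C=7$, since the second case of that theorem
does not occur for any prime $p\ge 7$.

\subsection{The number of subset sums}

Balandraud deduces Theorem \ref{theorem:main1} from an addition theorem: if
$A\subset\BZ_p$ and $A\cap(-A)=\emptyset$, then
$|S_A|\ge\min\{p,|A|(|A|+1)/2\}$. He has given two proofs of it. Both apply the
polynomial method \cite{Alon,ANR} on a product of sets of increasing sizes, and in
both the work lies in showing that a certain coefficient is non-zero modulo $p$.
In \cite{B1} this is done by evaluating a family of binomial determinants. In
\cite{B2}, which has the simplest earlier proof known to us, it is done by applying
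the coefficient formula of Karasev--Petrov and Laso\'n to a second polynomial and
a second product set, both built from an arithmetic progression.

For Theorem \ref{theorem:main1} one only needs to count the subset sums of a
zero-sum-free set. We show that this requires no Nullstellensatz, no coefficient
formula and no comparison with a progression. The argument is not special to
$\BZ_p$.

\begin{theorem}\label{theorem:main2}
Let $F$ be a field in which $2\neq0$, and let $A\subset F$ be a zero-sum-free set
with $n\ge1$ elements. Then
$$|S_A|\ge \frac{n(n+1)}{2}.$$
\end{theorem}

Several ingredients of the proof are borrowed. Multiplying a Vandermonde
determinant by linear factors that exclude prescribed sums is the device of Alon,
Nathanson and Ruzsa \cite{ANR}. Encoding subset sums as signed sums
$\pm a_1\pm\dots\pm a_n$ in this setting follows Balandraud \cite{B1,B2}. Bounding
the degree of a polynomial that vanishes at all vertices of a cube but one is
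familiar from Alon and F\"uredi \cite{AF}. What we add is the observation that,
for a polynomial with a Vandermonde factor and a symmetric cofactor, the usual
bound $n$ on the cube $\prod_i\{a_i,-a_i\}$ improves to $n^2$, and that this
alone settles the problem.

\section{Main lemma}

Call a polynomial \emph{alternating} if exchanging any two of its variables
multiplies it by $-1$. The next lemma is a form of the classical fact that a
non-zero polynomial which is skew under all signed permutations of $n$ variables
has degree at least $n^2$ (compare \cite[\S3.13]{Hum}). We prove it directly.

\begin{lemma}\label{lemma:main}
Let $F$ be a field in which $2\neq 0$, and let $P\in F[x_1,\dots,x_n]$ be
alternating, of total degree less than $n^2$. Then for all $a_1,\dots,a_n\in F$,
\begin{equation}\label{eq:signs}
\sum_{\ep\in\{1,-1\}^n}\ep_1\cdots\ep_n\,P(\ep_1a_1,\dots,\ep_na_n)=0 .
\end{equation}
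\end{lemma}

\begin{proof}
Consider a term $\lambda x_1^{k_1}\cdots x_n^{k_n}$ of $P$ with $\lambda\neq0$.
Its exponents are distinct: if $k_i=k_j$ with $i\ne j$, then exchanging $x_i$ and
$x_j$ gives $\lambda=-\lambda$, so $\lambda=0$. Any $n$ distinct positive odd
integers add up to at least
$$1+3+\dots+(2n-1)=n^2,$$
so some exponent is even. The contribution of this term to the sum in
\eqref{eq:signs} is
$$\lambda\prod_{i=1}^n\big(a_i^{k_i}-(-a_i)^{k_i}\big),$$
and the factor with the even exponent is zero.
\end{proof}

\section{Proof of Theorem \ref{theorem:main2}}

Write $A=\{a_1,\dots,a_n\}$ and $s=a_1+\dots+a_n$, and define
$$P(x_1,\dots,x_n)=\prod_{1\le i<j\le n}(x_j-x_i)\;
\prod_{c\in S_A}(x_1+\dots+x_n-s+2c).$$
The first product is alternating and the second is symmetric, so $P$ is
alternating. Its degree is $n(n-1)/2+|S_A|$.

Suppose that $\ep\in\{1,-1\}^n$ has at least one entry $-1$. Then
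$c=\sum_{i:\,\ep_i=-1}a_i$ lies in $S_A$, and $\ep_1a_1+\dots+\ep_na_n=s-2c$.
Hence $P(\ep_1a_1,\dots,\ep_na_n)=0$. The sum in \eqref{eq:signs} therefore
reduces to the single term
$$P(a_1,\dots,a_n)=\prod_{1\le i<j\le n}(a_j-a_i)\prod_{c\in S_A}2c .$$
This is non-zero, because the $a_i$ are distinct, $2\neq0$ and $0\notin S_A$. By
Lemma \ref{lemma:main}, the degree of $P$ is at least $n^2$, and so
$$|S_A|\ge n^2-\frac{n(n-1)}2=\frac{n(n+1)}2. \eqno\square$$

\section{Proof of Theorems \ref{theorem:main1} and \ref{theorem:NSV}}

Let $p$ be an odd prime and put $n=n(p)$. If $A\subset\BZ_p$ were zero-sum-free
with $|A|\ge n$, then Theorem \ref{theorem:main2} and \eqref{eq:np} would give
$|S_A|\ge n(n+1)/2\ge p$. This is impossible, as $S_A$ misses $0$. On the other
hand, the non-empty subset sums of the integers $1,2,\dots,n-1$ lie between $1$
and $n(n-1)/2<p$. These integers thus form a zero-sum-free set of $n-1$ residues,
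and Theorem \ref{theorem:main1} follows.

Now let $p\ge7$, so that $n\ge4$. The first statement of Theorem
\ref{theorem:NSV} is contained in Theorem \ref{theorem:main1}. For the second,
note that
$$\frac{n(n+1)}2-1=\frac{(n-1)(n+2)}2 .$$
One of $n-1$ and $n+2$ is even and both are at least $3$, so this number is a
product of two integers greater than $1$. It cannot equal the prime $p$, and the
second statement holds vacuously. This proves Theorem \ref{theorem:NSV} with
$C=7$. \qed

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab.
Comput. 8 (1999), 7--29.

\bibitem{AF} N. Alon and Z. F\"uredi, \emph{Covering the cube by affine
hyperplanes}, European J. Combin. 14 (1993), 79--83.

\bibitem{ANR} N. Alon, M. B. Nathanson and I. Z. Ruzsa, \emph{The polynomial
method and restricted sums of congruence classes}, J. Number Theory 56 (1996),
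404--417.

\bibitem{B1} \'E. Balandraud, \emph{An addition theorem and maximal zero-sum free
sets in $\mathbb{Z}/p\mathbb{Z}$}, Israel J. Math. 188 (2012), 405--429.

\bibitem{B2} \'E. Balandraud, \emph{Addition theorems in $\mathbb{F}_p$ via the
polynomial method}, arXiv:1702.06419 (2017).

\bibitem{DP} J.-M. Deshouillers and G. Prakash, \emph{Large zero-free subsets of
$\mathbb{Z}/p\mathbb{Z}$}, Integers 11 (2011).

\bibitem{EH} P. Erd\H os and H. Heilbronn, \emph{On the addition of residue
classes mod $p$}, Acta Arith. 9 (1964), 149--159.

\bibitem{HZ} Y. O. Hamidoune and G. Z\'emor, \emph{On zero-free subset sums},
Acta Arith. 78 (1996), 143--152.

\bibitem{HLZ} D. Han, C. Liu and Q. Zhong, \emph{Zero-sum free subset sums and
Olson constants}, arXiv:2612.03591 (2026).

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{NSV} H. H. Nguyen, E. Szemer\'edi and V. H. Vu, \emph{Subset sums in
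$\BZ_p$}, arXiv preprint (2006); published as \emph{Subset sums modulo a prime},
Acta Arith. 131 (2008), 303--316.

\bibitem{Olson} J. E. Olson, \emph{An addition theorem modulo $p$}, J. Combin.
Theory 5 (1968), 45--52.

\bibitem{Szem} E. Szemer\'edi, \emph{On a conjecture of Erd\H os and Heilbronn},
Acta Arith. 17 (1970), 227--229.

\end{thebibliography}

\end{document}
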